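\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sel}{\mathcal{S}}
\newcommand{\Slow}{\textsc{Reweight}}
\newcommand{\Fast}{\textsc{Solve}}

\title{Terrain Simplification in Almost Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    We are given $n$ points in the plane, each with a height, and an error
    tolerance. The task is to compute a continuous piecewise-linear function
    that is within the tolerance at every point, and has as few triangles as
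    possible. Let $k$ be the optimal number of triangles. For every fixed
    $\eps>0$, we present a randomized algorithm that outputs such a terrain with
    $O(k^{1+\eps})$ triangles, in $O(nk^{\eps}+n\log^{O(1)}n)$ time. Thus, both
    the running time and the output size are almost optimal, for all $k$.
    Earlier polynomial time algorithms either take about $n^8$ time or output
    about $k^2$ triangles, and none of their time bounds is subquadratic once
    $k\geq n^{1/14}$.

    The algorithm only needs to test whether a given set of points fits into a
    single piece. It therefore also partitions a colored point set into an
    almost optimal number of disjoint monochromatic convex pieces, within the
    same time bound.
\end{abstract}

\section{Introduction}

Elevation data usually has many more samples than are needed to describe the
underlying surface. It is then replaced by a small triangulated surface that
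stays close to all the samples. Fast heuristics for this task are widely used
\cite{GH95,SMK95}, but they come with no bound on the size of the output relative
to the optimum. The algorithms that do have such a bound are far from linear
time, unless the optimum is tiny. Here, we show that one can have almost linear
time together with almost optimal size.

\paragraph*{The problem.}
The input is a set $P$ of $n$ distinct points in the plane, a height $z(p)$ for
each $p\in P$, and a tolerance $\tau\geq 0$. A \emph{terrain} is a continuous
function $\phi$ that is affine on each triangle of a triangulation of its domain.
The vertices of the triangulation are arbitrary. The terrain \emph{approximates}
$P$ if its domain contains $P$, and $|\phi(p)-z(p)|\leq\tau$ for all $p\in P$.
Throughout, $k$ denotes the minimum number of triangles in such a terrain.

\paragraph*{Earlier algorithms.}
Agarwal and Suri \cite{AS98} proved that the problem is NP-hard, and used dynamic
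programming to compute a terrain of size $O(k\log k)$ in $O(n^8)$ time.
Bandyapadhyay, Bhowmick and Varadarajan \cite{BBV15} got size $O(k)$ in
quasi-polynomial time. The two faster algorithms, by Agarwal and Desikan
\cite{AD97} and by Ashur and Har-Peled \cite{AH21}, cover the points by triangles
that may overlap, and then overlay these triangles. The overlay squares the size
of the solution. The algorithm of \cite{AH21}, which is the starting point of this
work, runs in near linear time when $k$ is polylogarithmic. See
Figure~\ref{fig:results}.

\begin{figure}[ht]
    \centering
    \renewcommand{\arraystretch}{1.25}
    \begin{tabular}{|c|c|l|}
      \hline
      Triangles in the output & Running time & Source\\
      \hline\hline
      $O(k)$ & $n^{O(\log^4 n)}$ & \cite{BBV15}\\
      \hline
      $O(k\log k)$ & $O(n^8)$ & \cite{AS98}\\
      \hline
      $O(k^2\log^2k)$ & $O(n^{2+\eps}+k^3\log^{O(1)}n)$ & \cite{AD97}\\
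      \hline
      $O(k^2\log^2n)$ & $O(nk^{14}\log^{13}k\log n)$ & \cite{AH21}\\
      \hline\hline
      $O(k^{1+\eps})$ & $O(nk^{\eps}+n\log^{O(1)}n)$ & Theorem~\ref{thm:terrain}\\
      \hline
    \end{tabular}
    \caption{Algorithms with a guarantee on the size of the terrain. In the last
       row, the hidden constants, including the exponent of the logarithm, depend
       on $\eps$.}
    \label{fig:results}
\end{figure}

\paragraph*{The challenge.}
A natural plan is divide and conquer. For any $r$, the optimal terrain can be cut
into $O(r)$ triangular parts, each with about $n/r$ points, and each meeting
about $k/r$ of its triangles. These parts are unknown, and they may be long and
thin. Even a carefully chosen family of candidates for them has about $r^2$
members, since a part has a location and also a direction. The only obvious way
to find out whether a candidate has a small solution is to solve it recursively.
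Doing so for all the candidates multiplies the total input size by $r$ whenever
the budget is divided by $r$. The running time is then about $nk$, which can be
quadratic.

Random sampling does not remove the difficulty. If $k$ is close to $n$, then a
small sample has at most one point in most of the optimal triangles. Also, a
solution that fits most of the points might be impossible to complete cheaply, as
its pieces may cross all the pieces needed for the remaining points.

\paragraph*{Related work.}
We use several known ideas. Cutting the optimal solution recursively is the basis
of \cite{AS98}. Section~\ref{sec:small} combines the reweighting technique
\cite{Cla93,BG95} with the self-defined regions of \cite{AH21}. The candidate
family of Section~\ref{sec:candidates} is in the spirit of the Mnets of Mustafa
and Ray \cite{MR17}.

The peeling process of Section~\ref{sec:peel} comes from sublinear algorithms for
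graphs \cite{PR07}; see \cite{GMRV20} for set cover. Kapralov, Mitrovi\'c,
Norouzi-Fard and Tardos \cite{KMNT20} showed that a peeling process for matching
can be simulated locally with a number of queries almost linear in the degree, by
stopping the recursive tests early. We adapt this idea, and give a self-contained
analysis. Sampling locations while enumerating directions resembles the edit
distance algorithm of Andoni, Krauthgamer and Onak \cite{AKO10}. Greedy algorithms
for monochromatic partitions are analyzed in \cite{BMS24}.

\subsection{Our results}

Let $\eps>0$ be an arbitrary constant.

\begin{enumerate}[label=(\Alph*)]
    \item \textsc{Terrain simplification.} One can compute a terrain with
    $O(k^{1+\eps})$ triangles that approximates $P$, in
    $O(nk^\eps+n\log^{O(1)}n)$ time. See Theorem~\ref{thm:terrain}. The value of
    $k$ is not needed in advance, and there is no assumption on the position or
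    the spread of the points. As far as we know, this is the first algorithm with
    a nontrivial guarantee that is subquadratic for all $k$, and the first with
    output size $o(k^2)$ that is substantially faster than that of \cite{AS98}.
    Its approximation factor is weaker than the $O(\log k)$ of that algorithm.

    \item \textsc{Partition into admissible pieces.} The same bounds hold for any
    notion of a piece that is closed under taking subsets and can be tested in
    linear time. See Theorem~\ref{thm:main}. Examples are monochromatic pieces,
    and pieces on which a polynomial of bounded degree fits the heights.
\end{enumerate}

\paragraph*{Technical contribution.}
First, we let the parts of the divide and conquer overlap. If each node of the
recursion has at most $R$ parts and the depth is constant, then all the overlaps
can be removed at the end, at the cost of a \emph{single} factor of $O(R^3)$. We
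take $R$ to be a small power of $k$. What remains is to find about $r$ candidates
that can be solved recursively and that cover half of the points, while making
only slightly more than $r$ recursive calls.

For this, write $r=\sigma^h$, where $h$ is a large constant, and go down in $h$
steps of ratio $\sigma$. In each step a set has about $\sigma^2$ candidates, but
a typical point lies in only about $\sigma$ of them. We show how to test whether
few good candidates cover most of the set, by inspecting candidates whose total
size is not much larger than the size of the set itself. A candidate is good if
it passes the same test one step further down. Guided by these tests, the search
loses a factor of $\sigma^{O(1)}$ over all $h$ steps together, rather than in each
step. The tests are blind to a small fraction of the points. This is harmless:
after $h$ steps every set is verified by an exact recursive call, and the points
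that were missed are handled by repeating the search.

\section{Admissible partitions and nested lists}

We work in the real RAM model. \emph{High probability} means probability at least
$1-n^{-c}$, for any desired constant $c$. We fix an integer constant $h\geq72$,
which is later set to $\Theta(1/\eps)$, and assume that $n$ is sufficiently large
in terms of $h$. Constants hidden by $O(\cdot)$ may depend on $h$. In
Sections~\ref{sec:small} and~\ref{sec:large}, those that appear in exponents are
absolute. A \emph{region} is an intersection of $O(1)$ halfplanes, each of them
open or closed.

\paragraph*{The setting.}
Some subsets of $P$ are \emph{admissible}. We assume that every single point is
admissible, that subsets of admissible sets are admissible, and that the
admissibility of $m$ points can be tested in $O(m)$ time. For terrains, a set is
admissible if some affine function is within $\tau$ of the heights of all its
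points. This is a linear program in three variables, which can be solved in linear
time \cite{Meg84}.

\begin{defn}
    For $Q\subseteq P$, let $\cost(Q)$ be the minimum number of pairwise disjoint
    closed triangles, such that every point of $Q$ is in the interior of one of
    them, and the points of $Q$ in each triangle form an admissible set.

    An \emph{admissible partition} is a set of pairwise disjoint compact convex
    polygons (segments and points are allowed) that cover $P$, such that the
    points of $P$ in each polygon form an admissible set. Its \emph{size} is the
    total number of vertices of the polygons.
\end{defn}

The cost does not increase when passing to a subset. Also, $\cost(Q)\leq|Q|$, and
$\cost(Q)\leq1$ if and only if $Q$ is admissible.

\subsection{Cutting the optimal solution}

\begin{fact}[\cite{BS95}]\label{fact:cutting}
    Given $m$ segments with disjoint relative interiors inside a box, and
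    $\rho\geq1$, the box can be partitioned into $O(\rho)$ triangles, such that
    the interior of each triangle meets at most $m/\rho$ segments.
\end{fact}

For $\rho>m$, a triangulation that includes the segments has this property. The
cuttings are used only in the analysis.

\begin{lemma}\label{lem:cheap}
    Let $\sigma$ and $b$ be positive integers, and let $Q$ be a set of $s\geq1$
    points with $\cost(Q)\leq\sigma b$.
    \begin{enumerate}[label=(\Alph*),nosep]
        \item The set $Q$ is covered by $O(\sigma)$ triangles $\Delta$, each with
        $\cost(Q\cap\Delta)\leq b$.
        \item For $M=\lceil s/\sigma\rceil$, the set $Q$ is covered by $O(s/M)$
        triangles $\Delta$, each with $\cost(Q\cap\Delta)\leq b$ and
        $|Q\cap\Delta|\leq M$, and with no point of $Q$ on its boundary.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Apply Fact~\ref{fact:cutting}, with $\rho=6\sigma$, to the at most
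    $3\sigma b$ edges of the triangles that realize $\cost(Q)$. The interior of a
    cell $\Delta$ meets at most $b/2$ of these edges. If it meets an optimal
    triangle but none of its edges, then it lies inside this triangle and meets no
    other. Hence, it meets at most $\max(1,b/2)\leq b$ optimal triangles.

    Translate the optimal triangles and the cutting by a tiny generic vector.
    Every point of $Q$ stays in the interior of its optimal triangle. Now no point
    of $Q$ is on the boundary of a cell, and no two are collinear with a vertex of
    a cell. Thus $\cost(Q\cap\Delta)\leq b$ for every cell, which proves (A).

    For (B), if $s\leq\sigma$ then $M=1$, and we use a tiny triangle around each
    point. Otherwise, $\sigma\leq2s/M$. Split each cell, by segments from one of
    its vertices, into triangles with at most $M$ points each. This results in
    $O(\sigma+s/M)=O(s/M)$ triangles.
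\end{proof}

\subsection{Removing the overlaps}

\begin{defn}
    A \emph{nested list} of depth $0$ for $Q$ is a leaf that stores $Q$, and it
    exists only if $Q$ is admissible. A nested list of depth $\ell>0$ for $Q$ has a
    root that stores a sequence of regions $C_1,\ldots,C_m$ covering $Q$. The
    $j$th child of the root is a nested list of depth $\ell-1$ for a set $Q_j$,
    where
    \[
        (Q\cap C_j)\setminus(C_1\cup\cdots\cup C_{j-1})
        \subseteq Q_j\subseteq Q.
    \]
    The \emph{degree} of the list is the maximum number of children of a node.
\end{defn}

\begin{lemma}\label{lem:flatten}
    Given a nested list for $P$ of depth $h$ and degree at most $R\geq2$, one can
    compute an admissible partition of size $O(R^{h+3})$, in $O(nR\log R)$ time.
\end{lemma}
\begin{proof}
    Send each point of the plane down the tree. At each node it moves to the child
    of the first region that contains it, and it stops if there is no such region.
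    By induction on the depth, every point of $P$ reaches a leaf, and belongs to
    the admissible set stored there.

    For a leaf $v$, consider the $O(R)$ lines bounding the regions that are stored
    at the ancestors of $v$. All the points of a relatively open face (of any
    dimension) of the arrangement of these lines make the same choices at these
    ancestors. So, either all of them reach $v$, or none does. Collect, over all
    leaves $v$, the faces that reach $v$ and contain a point of $P$. These are
    $O(R^h\cdot R^2)$ pairwise disjoint convex sets that cover $P$, and the points
    of $P$ in each of them are admissible.

    Such a face is an intersection of $O(R)$ lines and open halfplanes. Replace
    each open halfplane by the smallest parallel closed halfplane that contains the
    points of $P$ in the face, and clip the result to a bounding box of $P$. This
    gives a compact polygon with $O(R)$ vertices, which lies in the face and
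    contains the same points of $P$.

    Finding the leaf of a point and its position relative to the lines of this leaf
    takes $O(R)$ time, and so does inserting it into a trie that groups the points
    by face. There are at most $n$ polygons, and each takes $O(R\log R)$ further
    time to compute.
\end{proof}

\section{A near linear time algorithm for small cost}
\label{sec:small}

We are given a guess $\kappa\leq2n$ for $\cost(P)$. The algorithm of this section
is used when $\kappa$ is polylogarithmic, so it can afford to try all the
candidates. It relies on the planar case of a lemma of Ashur and Har-Peled
\cite{AH21}.

A \emph{cone of $A$} is a set
$\{v+\alpha(u-v)+\beta(u'-v)\mid\alpha,\beta\geq0\}$, where $u,u',v\in A$ are not
necessarily distinct. A region \emph{defined by $A$} is an intersection of three
cones of $A$.

\begin{lemma}[\cite{AH21}]\label{lem:self}
    For a nonempty finite subset $A$ of a triangle $\Delta$, there is a region $C$
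    defined by $A$, such that $A\subseteq C\subseteq\Delta$.
\end{lemma}
\begin{proof}
    For each side of $\Delta$, let $v$ be a vertex of the convex hull of $A$ that is
    closest to the line of this side. The cone at $v$ spanned by its neighbors on
    the hull (a ray or a point, if the hull is degenerate) contains $A$, and does
    not cross this line. Intersect the three cones.
\end{proof}

\paragraph*{The algorithm.}
Let $r=\max(2,\lceil\kappa^{1/h}\rceil)$. Let $\rho=O(r)$ be twice the bound on
the number of triangles in Lemma~\ref{lem:cheap}~(A), for $\sigma=r$. The
procedure $\Slow(Q,\ell)$ either fails, or returns a nested list of depth $\ell$
for $Q$. For $\ell=0$ it tests whether $Q$ is admissible.

For $\ell>0$, it gives every point of $Q$ weight $1$, and performs
$I=\lceil4\rho\ln n\rceil$ iterations. In an iteration, let $w$ be the current
total weight. The procedure samples a set $A$ of $O(\rho\log n)$ points according
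to the weights. It then calls $\Slow(Q\cap C,\ell-1)$ on the regions $C$ defined
by $A$ that have weight at least $w/\rho$, until one call succeeds. It records this
region, and halves the weights of the points in it. If no call succeeds, it fails.

At the end, the procedure draws $O(\rho\log\rho)$ of the $I$ recorded regions at
random. If they cover $Q$, it returns them with their nested lists. It tries this
$O(\log n)$ times before failing.

\begin{lemma}\label{lem:small}
    In $n(\kappa\log^hn)^{O(1)}$ time, one can either compute an admissible
    partition of size $O(\kappa^{1+4/h})$, or report failure. If
    $\cost(P)\leq\kappa$, then with high probability there is no failure.
\end{lemma}
\begin{proof}
    We claim that $\Slow(Q,\ell)$ succeeds if $\cost(Q)\leq r^\ell$. The case
    $\ell=0$ is clear. Consider an iteration for $\ell>0$. There are $n^{O(1)}$
    subsets of $Q$ of the form $Q\cap(\Delta\setminus C)$, where $\Delta$ is a
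    triangle, and $C$ is empty or an intersection of three cones. With high
    probability, $A$ meets all those of weight at least $w/\rho$.

    By Lemma~\ref{lem:cheap}~(A), some triangle $\Delta$ has weight at least
    $2w/\rho$, and $\cost(Q\cap\Delta)\leq r^{\ell-1}$. Let $C\subseteq\Delta$ be
    the region that Lemma~\ref{lem:self} provides for $A\cap\Delta$. As
    $\Delta\setminus C$ avoids $A$, the weight of $C$ is at least $w/\rho$. By
    induction, the call on $Q\cap C$ succeeds.

    After $I$ iterations the total weight is at most
    $ne^{-I/(2\rho)}\leq e^{-I/(4\rho)}$. A point that lies in $m$ recorded regions
    has weight $2^{-m}$, so $m\geq I/(4\rho)$. Consider the range space whose ground
    set is the recorded regions, and in which each point defines the range of the
    regions containing it. Any $j$ regions induce $O(j^2)$ distinct ranges, so the
    VC dimension is bounded. By the $\eps$-net theorem \cite{HW87}, each final draw
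    covers $Q$ with probability at least $1/2$. The claim follows by a union bound
    over the polynomially many calls.

    A call makes $(r\log n)^{O(1)}$ recursive calls, and spends $n(r\log n)^{O(1)}$
    additional time. We run $\Slow(P,h)$, and note that $\kappa\leq r^h=O(\kappa)$.
    The resulting list has degree $O(r\log r)$, and Lemma~\ref{lem:flatten} turns it
    into a partition of size $O(r^{h+4})=O(\kappa^{1+4/h})$.
\end{proof}

\section{An almost linear time algorithm for large cost}
\label{sec:large}

Let $c_0$ be a sufficiently large constant, and assume that the guess $\kappa$
satisfies $(c_0\log n)^{h^{h+2}}\leq\kappa\leq2n$. We set
\begin{equation}\label{eq:params}
    x_0=\bigl\lceil\kappa^{1/h^{h+2}}\bigr\rceil,\qquad
    x_{i+1}=x_i^{h}\quad(0\leq i<h),\qquad
    \sigma=x_h.
\end{equation}
Thus, $x_0\geq c_0\log n$ and $\kappa\leq\sigma^{h^2}=O(\kappa)$.

In the next two subsections, $x$ is one of $x_0,\ldots,x_{h-1}$, and $1/x$ is
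roughly the fraction of the points that we are willing to miss. We also fix a set
$Q$ of $s\geq1$ points, and let
\[
    M=\lceil s/\sigma\rceil
    \qquad\text{and}\qquad
    g=s/M.
\]
Note that $1\leq g\leq\sigma$. Each bad event below has probability
$e^{-\Omega(x)}$, and there are $n^{O(1)}$ of them. So, for $c_0$ large enough,
with high probability none of them happens.

\subsection{A family of candidates with small total size}
\label{sec:candidates}

\paragraph*{Wedges.}
Let $a$ be a point, and let $X\subseteq P$. Split the directions around $a$ into
four half-open quadrants. In each quadrant, sort the distinct directions in which
$a$ sees points of $X\setminus\{a\}$, and build a balanced binary tree over them.
The points seen in the directions of a node form a \emph{wedge of $X$ at $a$}. A
wedge is cut out of $X$ by three halfplanes, and each point lies in $O(\log n)$
wedges. The points of $X\setminus\{a\}$ in any convex cone with apex $a$ form a
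union of $O(\log n)$ wedges.

A wedge is \emph{shallow} if it is contained in a prefix or a suffix of the
directions of its quadrant, and this prefix or suffix holds at most $M$ points of
$X$. The shallow wedges at $a$ have total size $O(M\log n)$. A closed halfplane
with $a$ on its boundary meets each quadrant in a prefix or a suffix. Hence, if it
contains at most $M$ points of $X$, then these points, other than $a$, form a union
of $O(\log n)$ shallow wedges.

\paragraph*{The construction.}
Pick a uniformly random subset $A\subseteq Q$ of size $\min(s,\lceil x^3g\rceil)$.
The family $\F$ of \emph{candidates} of $Q$ contains the singletons $\{a\}$, for
$a\in A$. In addition, for every $a\in A$, every wedge $W$ of $Q$ at $a$, and every
$a'\in A\cap W$, it contains all the shallow wedges of $W$ at $a'$. Repeated sets
are treated as distinct candidates.

\begin{lemma}\label{lem:candidates}
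    The family $\F$ can be computed in $s\sigma^{O(1)}$ time, and it has the
    following properties.
    \begin{enumerate}[label=(\Alph*),nosep]
        \item Every candidate has at most $M$ points, and is cut out of $Q$ by at
        most six halfplanes. The total size of the candidates is at most $x^8gs$.
        \item If $\cost(Q)\leq\sigma b$ for a positive integer $b$, then with high
        probability there are at most $x^2g$ candidates, each of cost at most $b$,
        that together contain all but at most $s/x$ points of $Q$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    There are $O(|A|^2\log n)$ triples $(a,W,a')$. Each is handled by sorting $W$,
    and contributes candidates of total size $O(M\log n)$. The total size is thus
    $O(x^6g^2M\log^2n)\leq x^8gs$. This proves (A) and the time bound.

    A fixed subset of $Q$ with at least $M/x^2$ points avoids $A$ with probability at
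    most $e^{-x}$. So, with high probability, every subset that is cut out by at most
    five halfplanes and avoids $A$ has fewer than $M/x^2$ points.

    Let $\Delta$ be one of the $O(g)$ triangles of Lemma~\ref{lem:cheap}~(B). If
    $\Delta$ avoids $A$, we give up on its fewer than $M/x^2$ points. Otherwise, pick
    $a\in A\cap\Delta$, and use the candidate $\{a\}$. Connecting $a$ to the corners
    splits $\Delta$ into three triangles. Each of them is the intersection of a cone
    with apex $a$ and a closed halfplane $\eta$ bounded by a side of $\Delta$.
    Therefore, $(Q\cap\Delta)\setminus\{a\}$ is the union of $O(\log n)$ sets
    $W\cap\eta$, where $W$ is a wedge of $Q$ at $a$.

    Consider one such set. If it avoids $A$, we again give up on fewer than $M/x^2$
    points. Otherwise, let $a'$ be a point of $A\cap W\cap\eta$ that is closest to
    the boundary of $\eta$. Let $\eta'\subseteq\eta$ be the translate of $\eta$ that
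    has $a'$ on its boundary. The set $W\cap(\eta\setminus\eta')$ is cut out by five
    halfplanes and avoids $A$, so it has fewer than $M/x^2$ points. The set
    $W\cap\eta'$ lies in $\Delta$, and thus has at most $M$ points. It is therefore
    the union of $\{a'\}$ and $O(\log n)$ shallow wedges of $W$ at $a'$, all of which
    are candidates.

    Each candidate used is a subset of $Q\cap\Delta$, and so has cost at most $b$.
    Over all the triangles, we used $O(g\log^2n)\leq x^2g$ candidates, and gave up on
    $O(g\log n)\cdot M/x^2\leq s/x$ points.
\end{proof}

\subsection{Testing a cover by inspecting few candidates}
\label{sec:peel}

Suppose that each candidate in $\F$ is marked as \emph{good} or \emph{bad}, and
that reading a mark is expensive. We describe a process that covers most of $Q$ by
good candidates, if few of them suffice. We then show that its outcome can be
predicted from a small number of marks.

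\paragraph*{The peeling process.}
Let $t\leq x/2$ be a positive integer, and set
\[
    f=x^9g,\qquad \Lambda=f^{1/t},\qquad
    \pi_j=\Lambda^{j-t}\quad(0\leq j\leq t),\qquad q=\min(1,x^4/M).
\]
For $j=1,\ldots,t$, each candidate is declared \emph{$j$-active} with probability
$\pi_j$. For $j=0,\ldots,t-1$, the $j$th \emph{probe} of a candidate is a random
subset, containing each of its points with probability $q$. All these choices are
independent of each other and of the marks.

Let $U_0$ be the set of points of $Q$ that lie in at most $f$ candidates, and let
$\F_0$ be the set of good candidates. For $j=1,\ldots,t$, stage $j$ does the
following.
\begin{enumerate}[label=(\roman*),nosep]
    \item Let $\F_j$ be the set of candidates in $\F_{j-1}$ whose $(j-1)$th probe
    meets $U_{j-1}$.
    \item \emph{Pick} the $j$-active candidates of $\F_j$.
    \item Let $U_j$ be the set of points of $U_{j-1}$ that lie in none of these
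    picked candidates.
\end{enumerate}
The \emph{leftover} is $Z=(Q\setminus U_0)\cup U_t$. Every point of $Q\setminus Z$
lies in a picked candidate, and every picked candidate is good.

\begin{lemma}\label{lem:peel}
    The following hold with high probability.
    \begin{enumerate}[label=(\Alph*),nosep]
        \item At most $2tx^5\Lambda g$ candidates are picked.
        \item If at most $x^2g$ good candidates contain all but at most $s/x$ points
        of $Q$, then $|Z|\leq3s/x$.
        \item For every $p\in Q$, one can decide whether $p\in Z$ by reading at most
        $x^{6t}f$ marks.
    \end{enumerate}
\end{lemma}
\begin{proof}
    We first claim that, for $0\leq j\leq t$,
    \begin{equation}\label{eq:degree}
        \text{every point of $U_j$ lies in at most $x/\pi_j$ candidates of $\F_j$.}
    \end{equation}
    For $j=0$ this holds since $f=1/\pi_0$. For $j\geq1$, the family $\F_j$ does not
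    depend on which candidates are $j$-active. A point in more than $x/\pi_j$ of its
    members survives stage $j$ with probability at most $e^{-x}$.

    (A) Condition on $\F_{j-1}$ and $U_{j-1}$. The candidates $T\in\F_{j-1}$ are
    picked in stage $j$ independently, each with probability at most
    $q|T\cap U_{j-1}|\pi_j$. By \eqref{eq:degree}, these probabilities sum to at most
    $q\pi_j\cdot sx/\pi_{j-1}\leq x^5\Lambda g$. By Chernoff's inequality, at most
    twice this number are picked in each of the $t$ stages.

    (B) If $|T\cap U_j|\geq M/x^3$, then the $j$th probe of $T$ misses $U_j$ with
    probability at most $e^{-x}$. So, a good candidate that is not in $\F_t$ has
    fewer than $M/x^3$ points in $U_t$. A candidate in $\F_t$ is picked, as
    $\pi_t=1$, and it has no point in $U_t$. Hence,
    $|U_t|\leq s/x+x^2g\cdot M/x^3=2s/x$. By Lemma~\ref{lem:candidates}~(A), we also
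    have $|Q\setminus U_0|\leq x^8gs/f=s/x$.

    (C) Membership in $U_0$ requires no marks. To decide whether $p\in U_j$, for
    $j\geq1$, first decide recursively whether $p\in U_{j-1}$, and stop if it is not.
    Otherwise, go over the $j$-active candidates $T$ that contain $p$. Read the mark
    of $T$. Then, for $i=0,\ldots,j-1$, \emph{as long as $T$ is found to be in
    $\F_i$}, decide whether $T\in\F_{i+1}$, by recursively testing the points of its
    $i$th probe for membership in $U_i$. The point $p$ is in $U_j$ if and only if
    none of these candidates is in $\F_j$.

    The scan of the candidates takes place only if $p\in U_{j-1}$, and then
    $p\in U_i$ for all $i<j$. For $i<j$, the sets $\F_i$ and $U_i$ are independent of
    which candidates are $j$-active. By Chernoff's inequality and \eqref{eq:degree},
    we can thus assume the following for all such $p$.
    \begin{itemize}[nosep]
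        \item At most $2xf\pi_j=2x\Lambda^j$ of the candidates containing $p$ are
        $j$-active.
        \item For $1\leq i<j$, at most $2x\pi_j/\pi_i=2x\Lambda^{j-i}$ of those belong
        to $\F_i$.
    \end{itemize}
    We can also assume that every probe has at most $2x^4$ points. Let $N_j$ be the
    maximum number of marks read when deciding membership in $U_j$. Then $N_0=0$, and
    \[
        N_j\leq N_{j-1}+2x\Lambda^j
        +\sum_{i=1}^{j-1}2x\Lambda^{j-i}\cdot2x^4\cdot N_i .
    \]
    If $N_i\leq x^{6i}\Lambda^i$ for all $i<j$, then
    $N_j/\Lambda^j\leq x^{6j-6}+2x+8x^5\cdot x^{6j-6}\leq x^{6j}$. By induction,
    $N_t\leq x^{6t}\Lambda^t=x^{6t}f$.
\end{proof}

\paragraph*{The test.}
Sample $x^2$ points of $Q$, uniformly and independently, and use
Lemma~\ref{lem:peel}~(C) to find which of them are in $Z$. The test \emph{accepts}
$Q$ if at most $4x$ of them are.

\begin{lemma}\label{lem:test}
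    With high probability, the test accepts if $|Z|\leq3s/x$, it rejects if
    $|Z|>5s/x$, and it reads the marks of candidates whose total size is at most
    $x^{6t+11}s$. Apart from reading marks, the test and the full peeling process
    each take $s\sigma^{O(1)}$ time.
\end{lemma}
\begin{proof}
    The first two claims follow from Chernoff's inequality. The test reads at most
    $x^{6t+2}f=x^{6t+11}g$ marks, each of a candidate with at most $M$ points. If the
    answers to the questions ``$p\in U_j$?'' and ``$T\in\F_j$?'' are stored once they
    are found, the remaining work is $O(t^2\cdot x^8gs)$.
\end{proof}

The factor $g$, which can be as large as $\sigma$, appears in the total size of $\F$
but not in the total size of the candidates that the test reads. This is the source
of the speedup.

\subsection{The algorithm}

The procedure $\Fast(Q,\ell)$ either fails, or returns a nested list of depth $\ell$
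for $Q$. It is meant to succeed if $\cost(Q)\leq\sigma^{h\ell}$. For $\ell=0$, it
tests whether $Q$ is admissible. For $\ell>0$, it works in \emph{rounds}. Let $U$ be
the set of points of $Q$ that are not yet covered; initially $U=Q$.

\paragraph*{Levels and marks.}
In a round, $U$ is the only set of \emph{level} $0$. For $i<h$, the candidates of a
set of level $i$, constructed with $x=x_i$, are sets of level $i+1$. Their marks are
defined from the bottom up.
\begin{itemize}
    \item A set $T$ of level $h$ is good if $\Fast(T,\ell-1)$ succeeds.
    \item A set $T$ of level $i<h$ is good if the test of Section~\ref{sec:peel}
    accepts it, with
    \[
        x=x_i\qquad\text{and}\qquad t=t_i=8h^{h-i-1}.
    \]
\end{itemize}
Every set uses its own random bits. Its candidates, its random choices and its mark
are computed when they are first needed, and are then stored. In particular, the
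test of a set and its peeling process use the same random choices.

\paragraph*{A round.}
Let $\Sel_0=\{U\}$. For $i=0,\ldots,h-1$, and for each $T\in\Sel_i$, compute the
marks of \emph{all} the candidates of $T$, and run the peeling process on $T$. Let
$\Sel_{i+1}$ be the collection of all the candidates that were picked.

If the sets of $\Sel_h$ cover less than half of $U$, the procedure fails. Otherwise,
each $T\in\Sel_h$ has the form $U\cap C$, where $C$ is an intersection of at most
$6h$ halfplanes. As $T$ is good, a nested list of depth $\ell-1$ has been computed
for it. The procedure appends these regions, with their lists, to its output. It then
removes the covered points from $U$, and starts a new round if $U$ is not empty.

\subsection{Analysis}

If $\Fast$ does not fail, then its output is a nested list for $Q$. Indeed, a point
of $Q$ that lies in an appended region $C$, and in no earlier region, was not removed
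in an earlier round. It therefore belongs to the set $T=U\cap C$ of that region.

For the probabilistic analysis, consider a wasteful version of $\Fast(P,h)$, which
computes the marks of all the candidates of every set, before making the random
choices for the peeling process and the test of this set. On the same random bits, it
gives the same answers as the real algorithm. In this version the marks are clearly
independent of these choices, as Section~\ref{sec:peel} requires. By
Lemma~\ref{lem:candidates}~(A), the total size of the sets grows by a factor of at
most $\sigma^2$ per level, and by a further factor of at most $2$ over the rounds of
a call. There are $h^2$ levels altogether, and so $O(n\sigma^{2h^2})=O(n^3)$ sets.
Hence, with high probability, the conclusions of Lemmas~\ref{lem:candidates},
\ref{lem:peel} and~\ref{lem:test} hold for all these sets at once. We assume this
from now on.

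\begin{lemma}\label{lem:overlap}
    In every round, $\sum_{T\in\Sel_i}|T|\leq\sqrt{x_i}\,|U|$ for $0\leq i\leq h$.
    Furthermore, $|\Sel_h|\leq\sigma^{h+1/2}$.
\end{lemma}
\begin{proof}
    At level $i<h$, we have $f\leq x_i^9\sigma\leq\sigma^2$ and
    $\sigma=x_i^{h^{h-i}}$. Thus, $\Lambda\leq\sigma^{2/t_i}=x_i^{h/4}$. Since
    $2t_i\leq x_i$ and $h\geq72$, it follows that
    \[
        2t_ix_i^5\Lambda\leq x_i^{6+h/4}\leq x_i^{h/3}=x_{i+1}^{1/3}.
    \]
    By Lemma~\ref{lem:peel}~(A), a set $T\in\Sel_i$ contributes at most
    $x_{i+1}^{1/3}\sigma$ sets to $\Sel_{i+1}$, of total size at most
    $x_{i+1}^{1/3}|T|$. Both claims follow, as
    $(x_1\cdots x_i)^{1/3}\leq x_i^{(1+1/h+1/h^2+\cdots)/3}\leq\sqrt{x_i}$.
\end{proof}

\begin{lemma}\label{lem:time}
    A round makes recursive calls on sets of total size at most $\sigma^{62}|U|$, and
    spends $|U|\sigma^{O(1)}$ additional time.
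\end{lemma}
\begin{proof}
    By Lemma~\ref{lem:test}, computing the mark of a set $T$ of level $i<h$ requires
    the marks of sets of level $i+1$ whose total size is at most
    \[
        x_i^{6t_i+11}|T|=\sigma^{48/h}x_i^{11}|T|\leq\sigma^{59/h}|T|.
    \]
    There are $h$ levels. Consequently, computing the mark of $T$ involves sets of
    total size at most $\sigma^{59}|T|$ at each level.

    The round itself asks for the marks of all the candidates of the sets of $\Sel_i$,
    for each $i<h$. By Lemmas~\ref{lem:candidates}~(A) and~\ref{lem:overlap}, for each
    $i$ their total size is at most $x_i^8\sigma\sqrt{x_i}\,|U|\leq\sigma^2|U|$. So,
    the sets handled at any one level have total size at most
    $h\sigma^{61}|U|\leq\sigma^{62}|U|$. Those of level $h$ are the inputs of the
    recursive calls. Any other set $T$ takes $|T|\sigma^{O(1)}$ time, by
    Lemmas~\ref{lem:candidates} and~\ref{lem:test}.
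\end{proof}

\begin{lemma}\label{lem:success}
    Every call $\Fast(Q,\ell)$ with $\cost(Q)\leq\sigma^{h\ell}$ succeeds.
\end{lemma}
\begin{proof}
    We use induction on $\ell$, over the calls of the wasteful version. The case
    $\ell=0$ is immediate, so consider a round of a call with $\ell>0$.

    We claim that a set $T$ of level $i$ with $\cost(T)\leq\sigma^{h\ell-i}$ is good,
    and that if $i<h$ then its leftover has at most $3|T|/x_i$ points. For $i=h$, this
    is the induction hypothesis on $\ell$. Suppose that the claim holds for level
    $i+1$. Lemma~\ref{lem:candidates}~(B) provides candidates of $T$ of cost at most
    $\sigma^{h\ell-i-1}$, and all of them are good. Lemma~\ref{lem:peel}~(B) then
    bounds the leftover, and by Lemma~\ref{lem:test} the test accepts $T$. This proves
    the claim.

    Since $U\subseteq Q$, the claim shows that $U$ is good. The sets of
    $\Sel_1,\ldots,\Sel_{h-1}$ are good as well, because they were picked. Their cost
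    might be large, but the test accepted them. So, by Lemma~\ref{lem:test}, the
    leftover of every $T\in\Sel_i$, for $i<h$, has at most $5|T|/x_i$ points.

    A point of $U$ that is not covered by $\Sel_h$ is in the leftover of some set of
    $\Sel_i$, where $i<h$ is the last level that covers it. By
    Lemma~\ref{lem:overlap}, the number of such points is at most
    \[
        \sum_{i=0}^{h-1}\frac{5}{x_i}\sqrt{x_i}\,|U|
        \leq\frac{5h}{\sqrt{x_0}}|U|\leq\frac{|U|}{2}.
    \]
    Thus, no round fails.
\end{proof}

\begin{lemma}\label{lem:large}
    For $(c_0\log n)^{h^{h+2}}\leq\kappa\leq2n$, there is an algorithm that either
    computes an admissible partition or reports failure. With high probability, it runs
    in $O(n\kappa^{O(1/h)})$ time, the partition has size $O(\kappa^{1+5/h})$, and
    there is no failure if $\cost(P)\leq\kappa$.
\end{lemma}
\begin{proof}
    Run $\Fast(P,h)$. If $\cost(P)\leq\kappa\leq\sigma^{h^2}$, it succeeds by
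    Lemma~\ref{lem:success}.

    The size of $U$ at least halves in every round. By Lemma~\ref{lem:time}, a call on
    $Q$ thus makes recursive calls on sets of total size at most
    $2\sigma^{62}|Q|\leq\sigma^{63}|Q|$. The recursion has depth $h$, so the running
    time is $O(n\sigma^{63h+O(1)})=O(n\kappa^{O(1/h)})$.

    By Lemma~\ref{lem:overlap}, the nested list has degree at most
    $\sigma^{h+1/2}(1+\log_2n)\leq\sigma^{h+1}$. Within the same time bound,
    Lemma~\ref{lem:flatten} converts it into an admissible partition of size
    $O(\sigma^{(h+1)(h+3)})=O(\kappa^{1+5/h})$.
\end{proof}

\section{Admissible partitions and terrain simplification}

Putting the two algorithms together, we get the following.

\begin{theorem}\label{thm:main}
    For every $\eps>0$ there is a constant $c$ for which the following holds. Let $P$
    be a set of $n$ points in the plane, with a family of admissible subsets that
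    contains the singletons, is closed under taking subsets, and can be tested in
    linear time. Then one can compute an admissible partition of $P$ of size
    $O(\cost(P)^{1+\eps})$, in $O(n\cost(P)^\eps+n\log^cn)$ time. The output is always
    an admissible partition, and the two bounds hold with high probability.
\end{theorem}
\begin{proof}
    Take $h$ to be a sufficiently large multiple of $\lceil1/\eps\rceil$. Try
    $\kappa=1,2,4,\ldots$, and stop at the first success. Use Lemma~\ref{lem:small} as
    long as $\kappa<(c_0\log n)^{h^{h+2}}$, and Lemma~\ref{lem:large} afterwards. (If
    $\kappa$ exceeds $2n$, output the single points.) With high probability, the search
    stops with $\kappa<2\cost(P)$, which gives the bound on the size. The small guesses
    take $O(n\log^cn)$ time in total. The time bounds for the other guesses form a
    geometric series, whose sum is $O(n\cost(P)^\eps)$.
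\end{proof}

It remains to pass between partitions and terrains. The following correspondence is
essentially due to Agarwal and Suri \cite{AS98}.

\begin{lemma}\label{lem:terrain}
    For terrain simplification, we have $\cost(P)\leq7k$. Conversely, an admissible
    partition of size $K$ can be turned into a terrain with $O(K)$ triangles that
    approximates $P$, in $O(n+K\log K)$ time.
\end{lemma}
\begin{proof}
    The relatively open triangles, edges and vertices of an optimal triangulation are at
    most $7k$ disjoint convex sets, and the terrain is affine on each of them. Shrink
    each of these sets to a compact triangle, segment or point that contains the same
    points of $P$. The resulting compact sets are disjoint. They can therefore be
    enlarged slightly into disjoint triangles that contain them in their interiors.

    For the converse, use linear programming to find, for each polygon, an affine
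    function that fits its points. Triangulate a box that contains all the polygons in
    its interior, using only their vertices and the corners of the box, and including
    all their edges. As the polygons are disjoint, every vertex other than the four
    corners belongs to exactly one polygon. Assign to it the value of the function of
    this polygon, assign zero to the corners, and interpolate linearly. The result is
    continuous, and on each polygon it equals the affine function of that polygon.
\end{proof}

\begin{theorem}\label{thm:terrain}
    For every $\eps>0$ there is a constant $c$ for which the following holds. Let $P$ be
    a set of $n$ points with heights, that can be approximated within a given tolerance
    by a terrain with $k$ triangles, where $k$ is unknown. Then one can compute a terrain
    with $O(k^{1+\eps})$ triangles that approximates $P$ within the same tolerance, in
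    $O(nk^\eps+n\log^cn)$ time. The two bounds hold with high probability.
\end{theorem}
\begin{proof}
    Apply Theorem~\ref{thm:main} with $\eps/2$, and then Lemma~\ref{lem:terrain}. The
    partition has size $K=O(\cost(P)^{1+\eps/2})$, where $\cost(P)\leq\min(7k,n)$. Hence,
    $K\log K=O(nk^\eps)$.
\end{proof}

\begin{remark}
    Theorem~\ref{thm:main} applies directly when the points are colored and the
    admissible sets are the monochromatic ones. It also applies when a set is admissible
    if a polynomial of a fixed degree is within $\tau$ of its heights, since this is again
    a linear program in fixed dimension. In both cases, the output is compared with the
    best solution by \emph{disjoint} triangles. We make no claim about the best cover by
    overlapping triangles, which is also studied in \cite{AH21}.
\end{remark}

\begin{remark}
    The constants grow rapidly with $1/\eps$, and we did not try to optimize them. We
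    leave open whether an approximation factor polylogarithmic in $k$ is possible in
    almost linear time.
\end{remark}

\end{document}
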